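# ADM approach to closed universes in 2+1 dimensional gravity coupled to particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instantaneous York gauge reduces 2+1 dimensional gravity with point particles to a Liouville equation and an isomonodromic problem, but so far only for open or static universes. We extend this reduction to closed universes of every genus, by using slices which are maximal except for a light-cone vertex on one particle. The constraints become a Liouville equation on a Riemann surface with one boundary. The hamiltonian is twice the cone angle of the chosen particle, and the evolution is isomonodromic on the doubled surface. On the sphere the particles and their mirror images move on the zero set of a $\tau$ function. In every universe with a strictly convex Cauchy surface, and for arbitrary masses, we prove that the slices exist, are unique and foliate the entire future.

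## 1 Introduction

In 2+1 dimensions spacetime is flat outside the sources, and a point particle is a line of conical singularities [1]. The canonical reduction has been carried out along two lines.

For closed universes one uses slices of constant mean curvature $K\neq0$ [2]. This gauge is global in vacuum [3], and also in convex spacetimes with particles of cone angle less than $\pi$ [4]. Its hamiltonian constraint is of sinh-Gordon type.

For open universes one can take $K=0$ [5]. Menotti and Seminara [6] showed that the ADM equations are then solved by a Liouville field, that the lapse is a derivative of this field, and that the evolution is governed by the Garnier system. Cantini, Menotti and Seminara [7] identified the hamiltonian.

The second method does not reach dynamical closed universes. On a compact maximal slice the lapse equation $\Delta N=K_{ij}K^{ij}N$ has no positive solution unless $K_{ij}=0$, and the Gauss–Bonnet theorem excludes higher genus altogether [6,7]. Solutions with $K=0$ on Riemann surfaces were explored in [8], but they are subject to the same obstruction to regular compact slices.

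We remove this restriction by concentrating the whole expansion of the universe at one point. The particles are labelled $0,1,\dots,\mathcal N$, and the slices are maximal except for a vertex on particle $0$. Only the slice has this vertex; the spacetime acquires no new singularity. We denote the genus by $\mathfrak g$ and assume $2\mathfrak g+\mathcal N\ge2$. The two results, with terms defined in sects. 2, 3 and 6, are the following.

**Theorem 1.** *The slices are parametrized by an open subset $\mathcal P$ of the cotangent bundle of the Teichmüller space of surfaces of genus $\mathfrak g$ with one boundary and $\mathcal N$ marked points. Their conformal factor solves the Liouville problem (3). Let $2\pi\alpha$ be the angle of its monodromy around the boundary. Einstein's evolution in the proper time of particle $0$ is the hamiltonian flow of*
$$H=4\pi\alpha=4\pi-m_0 .$$
*The lapse is positive and is given by the derivative (13) of the Liouville field. The evolution is isomonodromic.*

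**Theorem 2.** *Let $M$ be the future of a strictly convex compact Cauchy surface, with particles of any deficit angles in $(0,2\pi)$. Through each point of the world line of particle $0$ there passes exactly one slice. These slices form a single orbit of $H$, defined for all future times, and they foliate the whole future of any one of them.*

We use several known ideas.

- Bartnik [9] used surfaces of prescribed mean curvature with a single point as boundary, as a step towards smooth slices.
- Conelike singularities of maximal surfaces go back to Kobayashi [10]. The reflection of the Weierstrass data to the double is used in [11].
- The boundary condition in (3) is the classical one of the pseudosphere [12].
- The description of flat spacetimes as covectors to the space of Lorentz holonomies is that of Witten, based on Goldman's pairing [13].

To our knowledge, what is new is the resulting gauge, its reduced hamiltonian system and its global validity with particles.

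In sect. 2 we define the gauge and in sect. 3 we solve the constraints. Sect. 4 derives the equations of motion and completes the proof of Theorem 1. Sect. 5 treats the sphere. Theorem 2 is proved in sect. 6, where we also cover universes without particles. A gradient estimate is left to the Appendix.

## 2 The gauge and the action

We use the units of [6]. Particle $n$ has mass $m_n=4\pi\mu_n$, with $0<\mu_n<1$. Near its world line the metric is $-dT^2+|dZ|^2$, where $Z$ ranges over a cone of angle $2\pi(1-\mu_n)$. We call $(T,Z)$ its rest frame and $U_n=\partial_T$ its velocity. The ADM metric is
$$ds^2=-N^2dt^2+e^{2\sigma}|dz+N^zdt|^2 ,$$
and $K>0$ means expansion.

A *slice* is a closed oriented surface which meets each world line once and has the following properties.

1. Off the particles it is smooth and spacelike, with $K=0$.
2. Near each particle $n\ge1$ it is a graph $T(Z)$ with $|\nabla T|\le{\rm const}<1$.
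3. Near particle $0$ it is a continuous graph with $T(Z)>T(0)$ for $Z\ne0$.

We shall see that the vertex on particle $0$ is conformally a circle. Let then $S$ be a compact Riemann surface of genus $\mathfrak g$ with one boundary circle and marked points $z_1,\dots,z_{\mathcal N}$. Such surfaces form a Teichmüller space $\mathcal T$ of real dimension $6\mathfrak g-3+2\mathcal N$. A covector to $\mathcal T$ is a quadratic differential $q=q(z)dz^2$ which is holomorphic apart from at most simple poles at the $z_n$ and is real along $\partial S$.

The reduced action will be
$$I=\int(\theta-H\,dt),\qquad \theta=4\,{\rm Re}\int_S q\,\nu\,d^2z. \tag{1}$$
Here $\nu$ is the Beltrami differential describing the variation of $S$, the varied conformal class being $|dz+\nu\,d\bar z|^2$. The form $\theta$ is the canonical one-form of $T^*\mathcal T$. It is also the ADM form $\int\pi^{ij}\delta g_{ij}$ for $K_{ij}dx^idx^j={\rm Re}\,q$, with the displacements of the particles absorbed in $\nu$. We shall justify (1) by showing that its equations of motion are Einstein's equations.

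## 3 The field equations

### 3.1 The conjugate momenta

Where $K=0$, the momentum constraint says that $q(z)=\pi^{\bar z}{}_z$ is holomorphic. Its residues are the particle momenta [6]:
$$q(z)=-\frac1{2\pi}\frac{P_n}{z-z_n}+O(1).$$
The new boundary condition is
$$q(\xi,\xi)>0\quad\text{for every }\xi\ne0\text{ tangent to }\partial S. \tag{2}$$
It defines an open subset of $T^*\mathcal T$. Near $\partial S$ we use a collar coordinate $w=y+i\vartheta$, with $y\ge0$ and $\vartheta$ of period $2\pi$. The positive orientation of $\partial S$ is that of decreasing $\vartheta$.

### 3.2 The conformal factor

Set $e^\phi=2|q|^2e^{-2\sigma}$. The hamiltonian constraint and its boundary condition are
$$2\Delta\sigma=-e^\phi-\sum_{n\ge1}m_n\delta^2(z-z_n),\qquad y^2e^\phi\to2\ \ \text{at }\partial S, \tag{3}$$
with $\sigma+\mu_n\ln|z-z_n|$ bounded near $z_n$. Away from the $z_n$ and from the zeros of $q$ this is the Liouville equation $\Delta\phi=e^\phi$. Hence
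$$e^\phi=\frac{8|f'|^2}{(1-|f|^2)^2}, \tag{4}$$
where $f$ is multivalued and holomorphic, with $|f|<1$ and monodromy $\rho$ in $PSU(1,1)$.

**Lemma 1.** *If $q$ does not vanish on $\partial S$, problem (3) has a unique solution. The function $f$ extends holomorphically across $\partial S$, where $|f|=1$ and $f'\ne0$. After normalization at a base point, $f$ depends smoothly on $(S,q)$ up to the boundary.*

*Proof.* Let $\hat h$ be a smooth conformal metric on the interior of $S$, equal to $|dw|^2/y^2$ in a collar free of zeros of $q$. Choose a conformal metric $e^{2\sigma_0}|dz|^2$ equal to $|z-z_n|^{-2\mu_n}|dz|^2$ near $z_n$, equal to $y^2|q|^2|dw|^2$ in the collar, and smooth elsewhere. With $\sigma=\sigma_0-v/2$, the problem becomes
$$\hat\Delta v=Ae^v-A_0,\qquad v\to0\ \text{at }\partial S .$$
Here $A_0$ is smooth, $A\ge0$, and $A=A_0=2$ in the collar. Since $A=O(|z-z_n|^{2\mu_n-2})$, $A$ is locally in $L^p$ for some $p>1$.

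Take a cutoff $0\le\chi\le1$ which vanishes near $\partial S$ and equals $1$ outside the collar. Solve $\hat\Delta v_-=\chi(A+|A_0|)$ with $v_-=0$ on $\partial S$. By conformal invariance this is an ordinary Dirichlet problem, and $v_-\le0$. Then $v_-$ is a subsolution and $-v_-$ is a supersolution, so there is a solution between them.

The metric $\hat h$ is complete, with bounded geometry. Let $V\ge0$ be a potential, locally in $L^p$, which lies between two positive constants in the collar. By the maximum principle $\hat\Delta-V$ has no bounded kernel, and it is an isomorphism from uniformly local $W^{2,p}$ to uniformly local $L^p$. The first fact gives uniqueness among bounded $v$.

Given a family $(S,q)$, trivialize it so that the collar coordinate and the coordinates around the $z_n$ are fixed. The second fact and the implicit function theorem show that $v$ depends smoothly on the parameters. Collisions among the zeros of $q$ play no role in this argument.

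The boundary condition says that $y|f'|/(1-|f|^2)\to1/2$. By the reflection theorem of Kraus, Roth and Ruscheweyh [14], a holomorphic map into the disk with this behavior along an open boundary arc extends across the arc and maps it into the unit circle. Hopf's lemma gives $f'\neq0$ there.

The Schwarzian derivative of $f$ is therefore holomorphic in a doubled collar, and real on $\partial S$. It depends smoothly on the parameters on the two circles $y=\pm y_0$, and hence between them by Cauchy's formula. The same is then true of $f$. ∎

Put $\omega=q/df$. By (4), $f'$ vanishes exactly as $q$ does away from the particles, so $\omega$ has no zeros there. At $z_n=0$ the metric (4) has a conical point, and in a suitable frame
$$f=z^{\mu_n}a_n(z),\qquad \omega=z^{-\mu_n}b_n(z)\,dz,\qquad b_n(0)\ne0, \tag{5}$$
with $a_n,b_n$ holomorphic. They depend smoothly on the parameters, again by Cauchy's formula.

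Along $\partial S$ the point $f$ turns counterclockwise on the unit circle. Let $\alpha$ be its rotation number per circuit. We define
$$\mathcal P=\{(S,q):\ (2)\text{ holds and }0<\alpha<1\}.$$
A monodromy with non-integer rotation number is elliptic. Hence $\mathcal P$ is open and $\alpha$ is smooth on it. In the frame where this monodromy is a rotation about $0$, we may choose the collar coordinate so that
$$f=e^{-\alpha w},\qquad q=-c(w)\,dw^2,\qquad c>0\ \text{ for }y=0. \tag{6}$$

### 3.3 The geometry of a slice

Write vectors of $\mathbb R^{2,1}$ as $X=(T,Z)$, with $\langle X,X\rangle=-T^2+|Z|^2$. The Weierstrass formulas
$$dT={\rm Re}(f\omega),\qquad dZ=\tfrac12\big(\omega+\overline{f^2\omega}\big) \tag{7}$$
define a multivalued maximal immersion $X$, and every maximal surface has this form [10]. Its unit normal, metric and second fundamental form are
$$n=\frac{(1+|f|^2,\,2\bar f)}{1-|f|^2},\qquad \tfrac14(1-|f|^2)^2|\omega|^2=e^{2\sigma}|dz|^2,\qquad {\rm Re}\,q .$$
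We write (7) as $dX={\rm Re}\,\Phi$ with $\Phi=\omega W(f)$, where $W$ has $(T,Z,\bar Z)$ components $(f,1,f^2)$. When $f$ is transformed by $\rho(\ell)$ along a loop $\ell$, $\Phi$ undergoes the corresponding Lorentz transformation $L(\ell)$.

By (5), near $z_n$ the surface is a graph over the cone of angle $2\pi(1-\mu_n)$, with $\nabla T\to0$. By (6), near the boundary
$$X=p+\frac{c(i\vartheta)}{\alpha}\,y\,\big(1,e^{i\alpha\vartheta}\big)+O(y^2). \tag{8}$$
The whole boundary is thus mapped to one point $p$. There the surface is a graph over the cone of angle $2\pi\alpha$, tangent to the future light cone. So a point of $\mathcal P$ has the geometry of a slice with $\mu_0=1-\alpha$.

**Lemma 2.** *Every slice arises in this way from a unique point of $\mathcal P$.*

*Proof.* The functions $T$ and $Z$ are harmonic on the slice, with $\omega=2\partial Z$ and $f\omega=2\partial T$.

Near a particle $n\ge1$ the induced metric is uniformly equivalent to that of the cone, so the particle is conformally a puncture. The bounded function $T$ extends harmonically across it. The bounded function $Z$ has monodromy $e^{2\pi i(1-\mu_n)}$, so it is a series in $z^{k+1-\mu_n}$ and $\bar z^{k+\mu_n}$ with $k\ge0$.

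Hence $\omega=z^{-\mu_n}b_n\,dz$ with $b_n$ holomorphic, and $f$ is $z^{\mu_n}$ times a meromorphic function. That function has no pole because $|f|<1$. If $b_n$ has a zero of order $j$, then $\arg Z$ increases by $2\pi(j+1-\mu_n)$ around the puncture. The graph property forces $j=0$. This proves (5).

Near particle $0$, $T-T(0)$ is positive, harmonic and tends to zero. This is impossible at a puncture, so the end is conformally a boundary circle. Since $X$ is constant on it, $X$ extends across it by reflection.

Hopf's lemma gives $\partial_yT>0$ on the circle. There $\partial_\vartheta X=0$, so conformality gives $|\partial_yZ|=\partial_yT$. It follows that $\omega\ne0$ and that $f=\partial_yT/\partial_yZ$ has modulus one on the circle. Applying Hopf's lemma again, $\partial_y\ln|f|<0$. Therefore on the circle
$$q=\omega\,df=(\partial_yT)(\partial_y\ln|f|)\,dw^2$$
satisfies (2). Since $\arg Z$ winds by the cone angle, $\alpha=1-\mu_0$.

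The induced metric solves (3), and Lemma 1 identifies it with the solution for $(S,q)$. ∎

## 4 The equations of motion

### 4.1 The canonical form

The fundamental group of $S^\circ=S\setminus\{z_n\}$ is free of rank $2\mathfrak g+\mathcal N$. Its representations with the prescribed classes at $z_1,\dots,z_{\mathcal N}$ form a manifold of dimension $6\mathfrak g+2\mathcal N$. The class at the boundary is left free.

At a point of $\mathcal P$, the monodromy $\rho$ fixes no nonzero vector of $\mathbb R^{2,1}$. Indeed, such a vector would be proportional to $U_0$. In the rest frame of particle $0$, $f\omega$ would then be a single-valued holomorphic differential on $S$. But (6) gives $\oint_{\partial S}f\omega\ne0$, contradicting Stokes' theorem.

Conjugation is therefore locally free. Let $\mathcal R$ be a local transversal to its orbits. Then
$$\dim\mathcal R=6\mathfrak g-3+2\mathcal N=\dim\mathcal T.$$

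We identify a vector $\xi\in\mathbb R^{2,1}$ with the infinitesimal automorphism $\hat\xi(f)=-i\langle W(f),\xi\rangle$ of the disk. For instance $\xi=(1,0)$ gives $\hat\xi=if$. A tangent vector to $\mathcal R$ is then a cocycle $c(\ell)=\delta\rho(\ell)\rho(\ell)^{-1}$ with values in $\mathbb R^{2,1}$.

Choose a smooth function $\xi$ on the universal cover of $S^\circ$ such that
$$\xi(\ell x)=L(\ell)\xi(x)+c(\ell).$$
Since the class at $z_n$ is fixed, we can take $\xi$ constant on each lift of a small punctured disk around $z_n$. Define
$$\Lambda(c)=2\int_S\langle dX\wedge d\xi\rangle. \tag{9}$$

Two choices of $\xi$ differ by a section $\xi'$ of the flat bundle $E$ with holonomy $L$. Near $z_n$ this section is a constant multiple of $U_n$. The change of (9) is a sum of boundary integrals of $\langle dX,\xi'\rangle$. They vanish on $\partial S$ because $X$ is constant there, and around $z_n$ because $T$ is single valued. Thus $\Lambda\in T^*_\rho\mathcal R$ is well defined.

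**Lemma 3.** *For every variation in $\mathcal P$ one has $\theta=\Lambda(c)$. Consequently $\Psi:(S,q)\mapsto(\rho,\Lambda)$ is a local canonical diffeomorphism to $T^*\mathcal R$.*

*Proof.* Represent the variation on a fixed smooth surface, with $\nu=0$ near the $z_n$. Then $\partial_{\bar z}\delta f=\nu f'$. The one-form
$$\beta=\omega\,\big(\delta f-\hat\xi(f)\big)=\omega\,\delta f+i\langle\Phi,\xi\rangle$$
is single valued, and
$${\rm Im}\,d\beta=2\,{\rm Re}(q\nu)\,d^2z-\langle dX\wedge d\xi\rangle. \tag{10}$$

Near $z_n$ take for $\xi$ the variation of the frame in which (5) holds. Then $\beta=b_n\,\delta a_n\,dz$ is holomorphic at $z_n$.

On $\partial S$ both $\delta f$ and $\hat\xi(f)$ are tangent to the unit circle. Hence $\beta$ is the contraction of $q$ with a vector field tangent to $\partial S$, and it is real along $\partial S$.

So the integral of (10) vanishes, which is the identity $\theta=\Lambda(c)$. It says that $\Psi$ pulls back the canonical one-form of $T^*\mathcal R$ to $\theta$. Since $d\theta$ is nondegenerate, $\Psi$ is an immersion, and the dimensions agree. ∎

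### 4.2 The hamiltonian flow

The function $H=4\pi\alpha$ depends only on $\rho$. By Lemma 3 its Hamilton equations are
$$\dot\rho=0,\qquad\dot\Lambda=-dH. \tag{11}$$
We now show that they move the slice inside a fixed spacetime.

Let $\ell_0$ be the boundary loop. Let $\chi$ be a cutoff supported in the collar and equal to $1$ near $\partial S$. Adding $t\chi U_0$ to $X$ moves the vertex by a proper time $t$. It changes $\Lambda(c)$ by
$$2t\oint_{\partial S}\langle U_0,d\xi\rangle=2t\,\langle U_0,c(\ell_0)\rangle=-4\pi t\,\delta\alpha=-t\,\delta H. \tag{12}$$
Here we used that $\rho(\ell_0)$ is the rotation by $2\pi\alpha$ generated by $\hat U_0=if$.

Let $X_t$ be the immersions along an orbit of (11), normalized to have the same $\rho$. By (12), the form $d(X_t-X_0-t\chi U_0)$ gives zero when inserted in (9).

Remove small disks around the $z_n$ and call the remaining surface $S'$. We may modify each $X_t$ to be constant, equal to $X_t(z_n)$, on these disks, without changing (9). Then (9) is twice the nondegenerate Lefschetz pairing between $H^1(S',\partial S';E)$ and $H^1(S';E)$.

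The space $T_\rho\mathcal R$ is the kernel of restriction to the $\mathcal N$ small circles. Its annihilator is therefore spanned by the classes of $d(\chi_nU_n)$, where $\chi_n$ is a cutoff around $z_n$. It follows that, after a translation of $X_t$, the difference $X_t-X_0$ is a section of $E$. This section equals $tU_0$ on $\partial S$ and a multiple of $U_n$ at $z_n$.

Thus all the $X_t$ have the same Poincaré holonomy. Each particle stays on a fixed timelike line, and $t$ is the proper time of particle $0$.

### 4.3 The lapse function

Put $N=-\langle n,\partial_tX_t\rangle$. Since all the surfaces are maximal, $N$ solves the Jacobi equation
$$\Delta N=e^\phi N .$$
It is bounded near the $z_n$. Since $e^\phi$ is locally in $L^p$, the equation holds across these points.

Near the boundary $\partial_tX_t=U_0+O(y)$, and (6) gives
$$N=\coth(\alpha y)+O(1).$$
The maximum principle and Harnack's inequality now give $N>0$ everywhere, including at the particles.

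Therefore $(t,x)\mapsto X_t(x)$ is an immersion off the particles, and it pulls back the Minkowski metric to a single-valued flat metric. Near each particle the surfaces are graphs over a fixed cone, strictly increasing in $t$. They fill a neighborhood of a conical line with the right deficit. This is a solution of Einstein's equations with masses $m_1,\dots,m_{\mathcal N}$ and $m_0=4\pi-H$.

Conversely, let a slice lie in a given spacetime. By Lemma 2 it is a point of $\mathcal P$. For small $t$ the immersions $X_t$ of its orbit have the holonomy of that spacetime. They can be placed in it by inverting the developing map locally, and by using the rest frames near the particles. They foliate a neighborhood of the given slice.

The lapse can be obtained from the Liouville field alone. Let $\phi_\varepsilon$ solve (3), with the same $q$, on the surface from which the strip $y<\varepsilon$ of the coordinate (6) has been removed. By Lemma 1, $\phi_\varepsilon+2\ln(y-\varepsilon)$ is smooth up to the boundary, jointly in $\varepsilon$. So $\partial_\varepsilon\phi_\varepsilon|_{\varepsilon=0}$ solves the Jacobi equation and equals $2/y+O(1)$. A bounded solution of the Jacobi equation vanishes, and hence
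$$N=\frac1{2\alpha}\,\frac{\partial\phi_\varepsilon}{\partial\varepsilon}\Big|_{\varepsilon=0}. \tag{13}$$
This replaces the formula $N=\partial\phi/\partial M$ of the open universe [6]. The position of the boundary takes the place of the total energy.

### 4.4 The shift functions and the monodromy

Let $z$ be a local holomorphic coordinate at each time. We have $\partial_tn=\nabla N+N^i\partial_in$ and $\partial_zn=qe^{-2\sigma}\partial_{\bar z}X$. These give
$$N^z=-\frac2q\,\partial_zN+g(z),\qquad g=\frac{\dot f}{f'}. \tag{14}$$
The function $g$ is meromorphic. It is independent of the branch of $f$, because $\rho$ is constant.

Reflection in $\partial S$ extends $q$ and $f$ to the double of $S$, a closed surface of genus $2\mathfrak g$. The function $f$ is continued by $1/\bar f$. Consider the fuchsian equation with potential $Q=\frac12\{f,z\}$. Generically it has $2\mathcal N$ true singularities, at the particles and their images. It also has $8\mathfrak g-4+2\mathcal N$ apparent singularities, at the zeros of $q$.

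Elements of $PSU(1,1)$ commute with the reflection. The monodromy on the double is therefore determined by $\rho$, and is constant. Differentiating the Schwarzian gives
$$\dot Q=\tfrac12g'''+2g'Q+gQ'. \tag{15}$$
Equations (14) and (15) are those found in [6] for the plane. This completes the proof of Theorem 1.

## 5 The spherical universe

### 5.1 The $\mathcal N$-particle case

For $\mathfrak g=0$ we take for $S$ the unit disk. The momenta are then given by the method of images:
$$q(z)=-\frac1{2\pi}\sum_{n\ge1}\left[\frac{P_n}{z-z_n}+\frac{\bar P_n\bar z_n^3}{1-\bar z_nz}\right],\qquad \theta=\sum_{n\ge1}P_n\,dz_n+{\rm c.c.}$$
Regularity at infinity imposes
$$\sum_n(P_n-\bar P_n\bar z_n^2)=0,\qquad {\rm Im}\sum_nP_nz_n=0 .$$
These three real constraints generate the automorphisms of the disk. Condition (2) reads $z^2q(z)<0$ on $|z|=1$.

The functions $Q$ and $g$ are now rational. Matching the poles of (15), as in [6], gives the motion of the particles and of the simple apparent singularities $z_A$:
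$$\dot z_n=-g(z_n),\qquad \dot z_A=g_{-1}\beta_A-g_0 .$$
Here $\beta_A/2$ is the residue of $Q$ at $z_A$, and the $g_k$ are the Laurent coefficients of $g$ there.

There are $2\mathcal N-4$ apparent singularities, one fewer than in the generic Garnier system with $2\mathcal N$ poles. This has a simple meaning. Let $\mathcal E$ be the rank two bundle with logarithmic connection which has the monodromy of the spinor $\psi=\sqrt\omega\,(f,1)$ and exponents $\pm\mu_n/2$ at $z_n$ and $1/\bar z_n$. It has degree zero.

By (5) and reflection, $\psi$ is a nowhere vanishing $\mathcal E$-valued half-differential on the Riemann sphere. It thus defines a subbundle $\mathcal O(1)\subset\mathcal E$, and so
$$\mathcal E\simeq\mathcal O(1)\oplus\mathcal O(-1).$$
In an isomonodromic family, the configurations of poles for which $\mathcal E$ is nontrivial are the zeros of the Jimbo–Miwa–Ueno $\tau$ function [15]. Hence, for the constant monodromy of the orbit,
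$$\tau\big(z_1,\dots,z_{\mathcal N},1/\bar z_1,\dots,1/\bar z_{\mathcal N}\big)=0\qquad\text{at all times.}$$

### 5.2 The three body problem

For $\mathcal N=2$ put $z_1=a$ and $z_2=-a$, with $0<a<1$. Then
$$q=-\frac{c\,dz^2}{(z^2-a^2)(1-a^2z^2)},\qquad P_1=\frac{\pi c}{a(1-a^4)},\qquad\theta=4P_1\,da ,$$
with a constant $c>0$. The field $\phi$ does not depend on $c$, so $H=4\pi\alpha(a)$. Therefore $a$ is constant and $\dot P_1=-\pi\alpha'(a)$. The slices change only by a scale factor linear in $t$.

For $0<\alpha<\mu_1+\mu_2-1$ the value of $a$ has a geometric description. Take the hyperbolic triangle with angles $\pi\alpha$, $\pi(1-\mu_1)$ and $\pi(1-\mu_2)$. Prolong to infinity the two sides issuing from the first vertex, and remove the triangle from the resulting sector. Double the remaining region along its three geodesic sides.

The result is a complete hyperbolic disk with cone angles $2\pi\mu_1$ and $2\pi\mu_2$ and with rotation number $\alpha$. By the uniqueness in Lemma 1 it is, up to a constant factor, the metric (4). Its conformal modulus fixes $a$.

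## 6 The global existence of the gauge

### 6.1 Expanding universes

Let $\Sigma_0$ be a compact Cauchy surface orthogonal to the particles. Assume that its shape operator $B$ is bounded below by a positive constant.

We may suppose that near each particle $\Sigma_0$ is a hyperboloid of some radius $R$. Indeed $T-T(0)\ge c|Z|^2$ there. For $R>1/2c$ and small $\delta$, replace $T$ near the particle by a regularized maximum of $T$ and $T(0)+\delta+\sqrt{R^2+|Z|^2}-R$. This preserves strict convexity and moves $\Sigma_0$ arbitrarily little.

The future of $\Sigma_0$ is then $M=(0,\infty)\times\Sigma_0$, with metric
$$-ds^2+g_s,\qquad g_s=g_0\big((1+sB)\,\cdot\,,(1+sB)\,\cdot\,\big).$$
Near each particle $g_s=(R+s)^2h$, where $h$ is a hyperbolic cone metric.

Such universes exist whenever $\sum_{n\ge0}\mu_n>2-2\mathfrak g$: take the cone over a hyperbolic surface with these conical points [16]. For cone angles less than $\pi$ these are the convex spacetimes considered in [4].

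Particle $0$ sits at $x_0\in\Sigma_0$, and we write $p_t=(t,x_0)$. Slices of $M$ are understood to be graphs $s=u(x)$ over $\Sigma_0$.

Put $b=\sup\|B\|$. The level sets of $s$ have second fundamental form $k$ with $0<k\le b\,g_s$. On a spacelike graph let $\gamma=-\langle n,\partial_s\rangle$. In the induced metric,
$$|\nabla u|^2=\gamma^2-1,\qquad \Delta u=K\gamma-{\rm tr}_\Sigma k,\qquad 0<{\rm tr}_\Sigma k\le b(\gamma^2+1). \tag{16}$$
Since $g_s\le(1+bs)^2g_0$, every spacelike graph satisfies
$$|d\ln(1+bu)|_{g_0}\le b. \tag{17}$$
This bounds $u$ and its Lipschitz constant in terms of $\min u$.

We also need smooth approximations $M_\varepsilon$ of $M$. Round off each conical point of $h$ inside a disk of radius $\varepsilon$, keeping the curvature $\ge-1$ and the diameter of the disk $O(\varepsilon)$. Let $D_\varepsilon$ be the disk around $x_0$. Formulas (16) and (17) remain valid in $M_\varepsilon$.

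### 6.2 The limit of a sequence of slices

**Lemma 4.** *Let $t_j\to t>0$, and suppose that one of the following holds.*

*(a) The $u_j$ are slices of $M$ through $p_{t_j}$.*

*(b) The $u_j$ are $C^2$ spacelike graphs in $M_{\varepsilon_j}$, with $\varepsilon_j\to0$, which are maximal outside $D_{\varepsilon_j}$. They satisfy $u_j\ge t_j$ everywhere and $u_j\le t_j+C\varepsilon_j$ on $D_{\varepsilon_j}$.*

*Then a subsequence converges uniformly to a slice through $p_t$.*

*Proof.* In case (a), $u_j$ has no local minimum other than $x_0$. At a regular point this follows from (16). Near a particle $n\geq 1$ we have $T={\rm const}+\sqrt{(R+u_j)^2+|Z|^2}$. A local minimum of $u_j$ at the particle would be a strict minimum of the harmonic function $T$, which is impossible. So $u_j\ge t_j$ in both cases. By (17), a subsequence converges uniformly to a function $u\ge t$ with $u(x_0)=t$.

We next show that $u>t$ away from $x_0$. Fix a small $r$. Let $\eta$ be smooth, with $|\eta|\le1$, equal to $-1$ within distance $r$ of $x_0$ and to $1$ beyond distance $2r$. For a small $\delta>0$ independent of $j$, the graphs
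$$v_c=c+\delta\eta,\qquad t_j-\delta\le c\le t_j,$$
are spacelike and have $K>0$.

For $c=t_j-\delta$ we have $v_c\le u_j$. Increase $c$ up to $t_j$, and suppose that there is a first contact with $u_j$.

- It cannot occur within distance $r$ of $x_0$, where $v_c<t_j$.
- It cannot occur at another regular point, since $u_j$ would have $K>0$ there.
- In case (a) it cannot occur at a particle $n\ge1$, since $u_j$ would have a local minimum there.

Hence $u_j\ge t_j+\delta$ beyond distance $2r$. As $r$ is arbitrary, $u>t$ off $x_0$.

Fix $a>t$. For large $j$, the graph of $u_j$ is maximal on the set $\{u_j>a\}$. The Appendix shows that on this set
$$\gamma\le C\,(u_j-a)^{-l}, \tag{18}$$
with $C$ and $l$ independent of $j$. So the graphs are uniformly spacelike on compact subsets of $\Sigma_0\setminus\{x_0\}$, including neighborhoods of the other particles.

Elliptic regularity gives smooth convergence off the particles. The limit thus has properties 1 and 2 of a slice. Near $x_0$ we have $T-T(p_t)\ge u-t>0$, which is property 3. ∎

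### 6.3 Existence

We use the following theorem of Gerhardt ([17], Theorem 2.2), stated with our sign for $K$. In a smooth globally hyperbolic spacetime with compact Cauchy surfaces, consider the region between two smooth spacelike Cauchy surfaces, and a smooth function $F$ on it. Suppose that $K\ge F$ on the past boundary and $K\le F$ on the future boundary. Then the closed region contains a spacelike graph of class $C^2$ with $K=F$.

Fix $t>0$. By (17) there is an $s_1$, independent of $\varepsilon$, such that every spacelike graph with $\min u\le t+1$ has $\max u<s_1$. In $M_\varepsilon$ take
$$F(s,x)=\lambda\,\big[\chi_1(s)\chi(x)+\chi_2(s)\big],\qquad\lambda\ge2b .$$
The cutoffs take values in $[0,1]$ and are chosen as follows:

- $\chi\not\equiv0$ is supported in $D_\varepsilon$;
- $\chi_1$ rises from $0$ to $1$ on $[t,t+\varepsilon]$;
- $\chi_2$ rises from $0$ to $1$ on $[s_1,s_1+1]$.

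The surfaces $s=t$ and $s=s_1+1$ are barriers. We obtain a graph $t\le u\le s_1+1$ with $K=F$.

From (16),
$$\Delta e^{bu}\ge b\,e^{bu}(F\gamma-2b).$$
Integrate this over the closed surface. The induced area element $dA$ satisfies $\gamma\,dA=dA_{g_u}$ and $dA\le dA_{g_u}$. We find
$$\int F\big(u(x),x\big)\,dA_{g_0}\le C,$$
with $C$ independent of $\lambda$.

Choose $\lambda$ such that $\lambda\int\chi\,dA_{g_0}>C$. Then $u<t+\varepsilon$ at some point of $D_\varepsilon$. By (17), $u\le t+O(\varepsilon)$ on $D_\varepsilon$ and $u<s_1$ everywhere. In particular the graph is maximal outside $D_\varepsilon$. Letting $\varepsilon\to0$, Lemma 4(b) gives a slice through $p_t$.

### 6.4 Continuation and uniqueness

If one slice lies weakly to the future of another and they touch at a point off the world line of particle $0$, they coincide. At a regular point this is the strong maximum principle.

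At a particle $n\ge1$, the difference of the two functions $T(Z)$ is Lipschitz. Off the tip it solves a uniformly elliptic equation in divergence form. The tip has zero capacity and the cone is bi-Lipschitz to a disk, so Harnack's inequality applies there too. The contact set is therefore open and closed in $\Sigma_0\setminus\{x_0\}$, which proves the claim.

This has the following consequence, which we call *sliding*. Suppose that a slice $\Sigma$ through $p_t$ lies in a region foliated by slices $\Sigma'_{t'}$. The earliest leaf weakly to the future of $\Sigma$ touches it. If this leaf had $t'>t$, the contact would be off the world line, and the two slices would coincide, which is absurd. So $\Sigma$ lies weakly to the past of $\Sigma'_t$. The opposite inclusion follows in the same way, and thus $\Sigma=\Sigma'_t$.

Now start from any slice $\Sigma_{t_0}$. By sect. 4.3 its orbit gives slices $\Sigma_t$ of $M$ on a maximal interval $[t_0,t_*)$. They are graphs, since their projections on $\Sigma_0$ are local homeomorphisms of degree one. They increase strictly with $t$.

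Suppose that $t_*$ is finite. By Lemma 4(a) the $\Sigma_t$ converge uniformly to a slice through $p_{t_*}$. The orbit of this limit foliates a neighborhood of it. By sliding, its leaves coincide with the $\Sigma_t$ for $t$ close to $t_*$. It therefore prolongs the original orbit, a contradiction.

Thus $t_*=\infty$. Since $\Sigma_t$ lies in $\{s\ge t\}$, the slices fill the whole future of $\Sigma_{t_0}$.

Finally, let $\Sigma'$ be another slice through $p_{t_0}$. Sliding $\Sigma_t$ down from $t=\infty$ shows that $\Sigma'$ lies weakly to the past of $\Sigma_{t_0}$. Exchanging the two slices gives $\Sigma'=\Sigma_{t_0}$. By uniqueness, the local orbits through the slices at all $t>0$ join into a single orbit. This proves Theorem 2.

### 6.5 Universes without a reference particle

The vertex can also be placed on a test observer. Choose any regular point $x_0\in\Sigma_0$ and treat its normal line as a particle with $\mu_0=0$. Lemma 2 then gives $\alpha=1$ and $\rho(\ell_0)=1$. Only two points of the argument change.

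First, the absence of invariant vectors needs another proof. If $\xi$ were invariant, the bounded function $\langle n,\xi\rangle$ on $\Sigma_0$ would solve $\Delta\langle n,\xi\rangle=2\langle n,\xi\rangle$ for the third fundamental form, which is hyperbolic. It would vanish by the maximum principle, so $\xi=0$. Hence Lemma 3 holds near these points of $T^*\mathcal T$.

Second, $H$ is replaced on $\mathcal R$ by
$$H_U=-2\,\langle U_0,\log\rho(\ell_0)\rangle .$$
This is a combination of the three constraints $\rho(\ell_0)=1$. On the constraint surface its differential is $-2\langle U_0,c(\ell_0)\rangle$, which is all that (12) requires.

The rest of sects. 4 and 6 is unchanged. In particular Theorem 2 holds, with $H_U$, for the expanding vacuum universes of genus $\mathfrak g\ge2$, which contain strictly convex Cauchy surfaces [18].

## 7 Conclusions

The Liouville and isomonodromic structure of 2+1 dimensional gravity does not depend on the universe being open. In a closed universe the world line of one particle takes over the role of spatial infinity. Its vertex opens into a boundary circle, its proper time is the time of the reduced system, and twice its cone angle is the hamiltonian. The momenta are meromorphic on the double, and the lapse and shift follow from the Liouville field by (13) and (14).

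Theorem 1 holds wherever a slice exists. Theorem 2 assumes a strictly convex Cauchy surface and concerns the future: we do not claim that the slices sweep out a neighborhood of the whole initial singularity. As in the open case, the accessory parameters are determined by the Liouville problem but are not given in closed form.

## Appendix

We prove (18), following the method of Cheng and Yau and of Bartnik [19]. The point is that the constants do not depend on the rounding of the particles.

Let $V=\partial_s$. In a rounded region the metric is $-ds^2+(R+s)^2h_\varepsilon$, and
$$\nabla V=\frac{{\rm Id}+V\otimes V^\flat}{R+s},\qquad {\rm Ric}(V,\cdot)=0,\qquad{\rm Ric}(n,n)\ge0 .$$
The last inequality holds because $h_\varepsilon$ has curvature $\ge-1$. Elsewhere the spacetime is flat. So on the bounded range of $s$ allowed by (17), $\nabla V$ and $\nabla^2V$ are bounded independently of $\varepsilon$.

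Let $e_i$ be an orthonormal frame on a maximal graph, and put $\kappa^2=K_{ij}K^{ij}$. The Weingarten and Codazzi equations give
$$\nabla_i\gamma=-K_{ij}\langle e_j,V\rangle-\langle n,\nabla_iV\rangle,$$
$$\Delta\gamma=\kappa^2\gamma+{\rm Ric}(n,\gamma n-V)-2K_{ij}\langle e_j,\nabla_iV\rangle-\langle n,\nabla^2_{e_i,e_i}V\rangle .$$
In a frame adapted to $V$, the components of $e_i$ and $n$ are $O(\gamma)$. The eigenvalues of $K_{ij}$ are $\pm\kappa/\sqrt2$. Hence
$$|\nabla\ln\gamma|\le\frac\kappa{\sqrt2}+C\gamma,\qquad \Delta\ln\gamma\ge\kappa^2-C(\kappa\gamma+\gamma^2)-|\nabla\ln\gamma|^2 .$$
The first inequality gives $\frac32|\nabla\ln\gamma|^2\le\frac34\kappa^2+C(\kappa\gamma+\gamma^2)$. Absorbing the terms in $\kappa\gamma$ in the remaining $\frac14\kappa^2$, we get
$$\Delta\ln\gamma\ge\tfrac12|\nabla\ln\gamma|^2-C\gamma^2 .$$

Put $d=u-a$, and let $D$ be a uniform upper bound for $d$. The function $\gamma d^{\,l}$ attains its maximum on $\{d>0\}$. In case (a) of Lemma 4 the maximum may lie on a particle $n\ge1$. There $\gamma$ is continuous and equal to $1$, by (5).

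At any other maximum point $\nabla\ln\gamma=-l\,\nabla u/d$. Using (16),
$$0\ge\Delta\ln(\gamma d^{\,l})\ge\Big(\frac{l^2}2-l\Big)\frac{\gamma^2-1}{d^2}-C\gamma^2-\frac{2bl\,\gamma^2}{d}.$$
Choose $l$ so large that $l^2/2-l\ge2(CD^2+2blD)$. Then $\gamma^2\le2$ at the maximum. In all cases $\gamma d^{\,l}\le\sqrt2\,D^l$, which is (18).

## References

[1] S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. 152 (1984) 220.

[2] V. Moncrief, J. Math. Phys. 30 (1989) 2907; A. Hosoya and K. Nakao, Class. Quantum Grav. 7 (1990) 163.

[3] L. Andersson, V. Moncrief and A. J. Tromba, J. Geom. Phys. 23 (1997) 191.

[4] Q. Chen and A. Tamburelli, *Constant mean curvature foliation of globally hyperbolic (2+1)-spacetimes with particles*, arXiv:1705.03674.

[5] A. Bellini, M. Ciafaloni and P. Valtancoli, hep-th/9511207; M. Welling, hep-th/9510060.

[6] P. Menotti and D. Seminara, *ADM approach to 2+1 dimensional gravity coupled to particles*, hep-th/9907111.

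[7] L. Cantini, P. Menotti and D. Seminara, hep-th/0011070 and hep-th/0203103.

[8] M. Ciafaloni, *Higher topologies in 2+1-gravity*, hep-th/9612219; P. Valtancoli, *(2+1)-gravity on Riemann surfaces in conformal gauge*, hep-th/9610092.

[9] R. Bartnik, Commun. Math. Phys. 117 (1988) 615.

[10] O. Kobayashi, Tokyo J. Math. 6 (1983) 297; J. Math. Soc. Japan 36 (1984) 609.

[11] I. Fernández, F. J. López and R. Souam, math/0311330 and math/0412190; I. Fernández and F. J. López, math/0412461.

[12] A. B. Zamolodchikov and Al. B. Zamolodchikov, hep-th/0101152.

[13] E. Witten, Nucl. Phys. B311 (1988) 46; W. M. Goldman, Adv. Math. 54 (1984) 200.

[14] D. Kraus, O. Roth and S. Ruscheweyh, J. Anal. Math. 101 (2007) 219.

[15] T. Miwa, Publ. RIMS 17 (1981) 703; J. Palmer, J. Math. Phys. 40 (1999) 6638.

[16] M. Troyanov, Trans. Amer. Math. Soc. 324 (1991) 793.

[17] C. Gerhardt, *Hypersurfaces of prescribed mean curvature in Lorentzian manifolds*, Math. Z. 235 (2000) 83, math/0409465.

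[18] T. Barbot, F. Béguin and A. Zeghib, Ann. Inst. Fourier 61 (2011) 511.

[19] S.-Y. Cheng and S.-T. Yau, Ann. Math. 104 (1976) 407; R. Bartnik, Acta Math. 161 (1988) 145.
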